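\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}
\title{The sharp Hersch inequality for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $p\in[4/3,2]$, the round metric is the only maximizer of the first nontrivial eigenvalue of the $p$-Laplacian among all Riemannian metrics of given area on the two-sphere. For $p=2$ this is Hersch's theorem. No assumption of curvature, symmetry or closeness to the round metric is made. For $p<2$ we also obtain a stability estimate of optimal order in the $L^2$ norm of the conformal factor, and we extend the Yang--Yau inequality to the same exponents. The range $1\le p<4/3$ remains open.
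\end{abstract}

\maketitle

\section{Introduction}
Let $(\Sigma,g)$ be a smooth, closed and connected Riemannian surface with area measure $\mathrm{d}v_g$. For $1<p<\infty$, the \emph{first nontrivial eigenvalue of the $p$-Laplacian} is
\begin{equation}\label{eq:def1}
\lambda_{1,p}(g):=\inf\bigg\{\frac{\int_\Sigma|\nabla u|^p\di v_g}{\int_\Sigma|u|^p\di v_g}:\ 0\not\equiv u\in W^{1,p}(\Sigma),\ \int_\Sigma|u|^{p-2}u\di v_g=0\bigg\}.
\end{equation}
Equivalently, it is the largest constant such that
\begin{equation}\label{eq:def2}
\lambda_{1,p}(g)\,\min_{c\in\R}\int_\Sigma|u-c|^p\di v_g\le\int_\Sigma|\nabla u|^p\di v_g\qquad\text{for every }u\in W^{1,p}(\Sigma).
\end{equation}
For $p=1$ the best constant in \eqref{eq:def2} is the Cheeger constant. The product $\lambda_{1,p}(g)\Area(g)^{p/2}$ is invariant under scaling. We write $g_0$ for the metric of the unit sphere $\Sp\subset\R^3$, $\sigma$ for its area measure normalized to have mass one, and
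\[
\Lambda_p:=\lambda_{1,p}(g_0).
\]

In \cite{He} Hersch proved that every metric $g$ on $\Sp$ satisfies
\begin{equation}\label{eq:Hersch}
\lambda_{1,2}(g)\Area(g)\le 8\pi=4\pi\Lambda_2,
\end{equation}
with equality only in constant curvature. Yang and Yau \cite{YY} then obtained the bound $8\pi d$ for surfaces which admit a holomorphic map of degree $d\ge1$ to the sphere.

The corresponding problem for $p\neq2$ was studied by Matei, whose results read as follows on the two-sphere.

\begin{theorem}[Matei \cite{Ma13}]\label{thm:Matei}
If $1<p\le2$, then every metric $g$ on $\Sp$ satisfies
\begin{equation}\label{eq:Matei}
\lambda_{1,p}(g)\Area(g)^{p/2}\le 3^{1-p/2}(8\pi)^{p/2}.
\end{equation}
If $p>2$, the left hand side of \eqref{eq:Matei} can be arbitrarily large.
\end{theorem}

Bounds for the higher variational eigenvalues were later found by Colbois and Provenzano \cite{CP}, and the case $p=1$ was considered by Papasoglu \cite{Pa} and by Balacheff and Sabourau \cite{BS}. For $p<2$ none of these estimates is an equality on the round sphere. To our knowledge, it was not known for any $p<2$ whether the round metric is a maximizer.
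\medskip

Our main result answers this question for $p\ge4/3$.

\begin{theorem}\label{thm:main}
Let $4/3\le p\le2$. Then every Riemannian metric $g$ on $\Sp$ satisfies
\begin{equation}\label{eq:main}
\lambda_{1,p}(g)\Area(g)^{p/2}\le\Lambda_p\,(4\pi)^{p/2}.
\end{equation}
Equality holds if and only if $g$ has constant curvature.
\end{theorem}

By Theorem \ref{thm:Matei}, the restriction $p\le2$ is necessary. The restriction $p\ge4/3$ comes from our estimates, and we do not settle the problem for $1\le p<4/3$.

The proof also applies to branched covers of the sphere.

\begin{corollary}[Yang--Yau inequality for the $p$-Laplacian]\label{cor:YY}
Let $4/3\le p\le2$ and let $(\Sigma,g)$ be orientable of genus $\gamma$. Then
\[
\lambda_{1,p}(g)\Area(g)^{p/2}\le\Lambda_p\Big(4\pi\Big\lfloor\frac{\gamma+3}{2}\Big\rfloor\Big)^{p/2}.
\]
\end{corollary}

Our second result concerns almost equality in \eqref{eq:main}. By uniformization and Hersch's centering lemma (Lemma \ref{lem:Hersch} below), every metric of area $4\pi$ on $\Sp$ is isometric to a metric $fg_0$ with
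\begin{equation}\label{eq:centered}
\int_{\Sp}f\di\sigma=1,\qquad\int_{\Sp}x\,f(x)\di\sigma(x)=0.
\end{equation}
A nonnegative $f\in L^1(\sigma)$ satisfying \eqref{eq:centered} will be called a \emph{centered density}.

\begin{theorem}\label{thm:stab}
Let $4/3\le p<2$ and let $f$ be a smooth positive centered density. Then
\begin{equation}\label{eq:stab}
\lambda_{1,p}(fg_0)\le\Lambda_p\Big(1-\frac{2-p}{400}\int_{\Sp}\big(\sqrt f-1\big)^2\di\sigma\Big).
\end{equation}
\end{theorem}

The remainder in \eqref{eq:stab} has the correct order, both in $\|\sqrt f-1\|_{L^2}$ and in $2-p$ (see Example \ref{ex:osc}). For $p=2$, stability holds in a negative Sobolev norm, as shown by Karpukhin, Nahon, Polterovich and Stern \cite{KNPS}.
\medskip

Let us describe the proof. The round sphere has a family of first eigenfunctions $U(x\cdot e)$, $e\in\Sp$. We use all of them in \eqref{eq:def2} and average over $e$, as in Pu's systolic inequality \cite{Pu}. When $p=2$ the profile $U$ is linear, and \eqref{eq:centered} makes all these functions satisfy the constraint in \eqref{eq:def1}. When $p\ne2$ this would require infinitely many conditions on $f$, while the M\"obius group provides three. We therefore let the constraint fail, at a cost which is quadratic in the error. On the other hand, for $p<2$ the energy is not conformally invariant, and its average is multiplied by $\int f^{1-p/2}\di\sigma\le1$. The main point is that this gain exceeds the cost for \emph{every} centered density, however concentrated. To prove it we combine the concavity of $U$, a linear programming bound in the style of Delsarte, Goethals and Seidel \cite{DGS}, and an inequality of Pinsker type.

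The same nonlinear constraint appears in the problem of extending the Szeg\H{o}--Weinberger inequality to the $p$-Laplacian on Euclidean domains. We refer to Esposito, Ferone, Kawohl, Nitsch and Trombetti \cite{EFKNT} for planar convex sets and $p=1$, and to Brasco, Nitsch and Trombetti \cite{BNT} for convex sets of given diameter.

\section{Preliminaries}\label{sec:prel}

From now on $1<p<2$, and we set
\[
q:=\frac{p}{p-1},\qquad s:=1-\frac p2 .
\]
Thus $p\ge4/3$ is equivalent to $q\le4$ and to $s\le1/3$. We write $\|\cdot\|_2$ for the norm of $L^2(\sigma)$. A function $G$ on $\Sp$ is \emph{odd} if $G(-x)=-G(x)$.

\subsection{Centering and spherical harmonics}

We will use the following classical fact.

\begin{lemma}[Hersch \cite{He}]\label{lem:Hersch}
For every absolutely continuous probability measure $\mu$ on $\Sp$ there is a M\"obius transformation $\Phi$ of $\Sp$ such that $\int\Phi\di\mu=0$.
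\end{lemma}

For fixed $x\in\Sp$, the function $e\mapsto x\cdot e$ is uniformly distributed on $[-1,1]$ under $\sigma$. Let $P_k$ be the Legendre polynomials, with $P_k(1)=1$. Given an odd $h\in C([-1,1])$ and a finite signed measure $\nu$ on $\Sp$, put
\[
H\nu(e):=\int_{\Sp}h(x\cdot e)\di\nu(x),\qquad h_k:=\int_0^1hP_k\di t\quad(k\text{ odd}).
\]
We identify functions with densities with respect to $\sigma$. By the Funk--Hecke formula, $H$ is self-adjoint on $L^2(\sigma)$, vanishes on even functions, and multiplies the spherical harmonics of odd degree $k$ by $h_k$. Moreover
\begin{equation}\label{eq:FH}
\int_0^1h^2\di t=\sum_{k\text{ odd}}(2k+1)h_k^2,\qquad
\|H\nu\|_2^2=\sum_{k\text{ odd}}(2k+1)h_k^2\iint P_k(x\cdot y)\di\nu(x)\di\nu(y).
\end{equation}

\begin{lemma}\label{lem:Leg}
For every odd $k\ge3$ and every $t\in[-1,1]$ we have $P_k(t)\le(3+t)/4$.
\end{lemma}

\begin{proof}
If $t\in[0,1]$, Laplace's integral formula gives
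\[
P_k(t)\le\frac1\pi\int_0^\pi\big(t^2+(1-t^2)\cos^2\theta\big)^{k/2}\di\theta\le\frac{1+t^2}{2}\le\frac{3+t}4 .
\]
If $t\in[-1,0]$, choose $x_1,x_2,x_3\in\Sp$ with $x_i\cdot x_j=-t$ for $i\ne j$. The kernel $P_k(x\cdot y)$ is positive semidefinite, so $0\le\sum_{i,j}P_k(x_i\cdot x_j)=3-6P_k(t)$. Hence $P_k(t)\le1/2\le(3+t)/4$.
\end{proof}

\subsection{The first eigenfunction of the round sphere}\label{subsec:U}

The round sphere has a first eigenfunction of the form
\[
U_e(x):=U(x\cdot e),
\]
where $U$ is odd and nondecreasing and $e\in\Sp$ is arbitrary \cite{Ma00}. We recall the reason. The positive and negative parts of a first eigenfunction have Rayleigh quotient $\Lambda_p$, and one of them vanishes on at least half of the sphere. Its symmetric decreasing rearrangement about $e$ is supported in a hemisphere. The odd reflection of this function across the equator is admissible in \eqref{eq:def1}, and it is a minimizer by the P\'olya--Szeg\H{o} inequality.

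Eigenfunctions are of class $C^1$ \cite{To}. We normalize $U(1)=1$ and define
\[
V:=|U|^{p-2}U,\qquad I:=\int_0^1U^p\di t,\qquad A:=\int_0^1\big(V(t)-t\big)\di t .
\]
Testing the Euler--Lagrange equation with functions of $x\cdot e$ gives
\begin{equation}\label{eq:ODE}
(1-t^2)^{p/2}\,U'(t)^{p-1}=\Lambda_p\int_t^1V\di\tau,\qquad0\le t<1.
\end{equation}
In particular $U'>0$ on $[0,1)$, $U\in C^2((0,1))$, and $U'(t)\to0$ as $t\to1$. Since $U_e(x)$ and $|\nabla U_e(x)|$ depend only on $x\cdot e$, for every $x\in\Sp$ we have
\begin{equation}\label{eq:avg}
\int_{\Sp}|U_e(x)|^p\di\sigma(e)=I,\qquad\int_{\Sp}|\nabla U_e(x)|^p\di\sigma(e)=\Lambda_pI .
\end{equation}
It is convenient to rewrite \eqref{eq:ODE} as
\begin{equation}\label{eq:ODE2}
U'(t)^{p-1}=\frac{\Lambda_p}2(1-t^2)^{s}\,W(t),\qquad W(t):=\frac2{1-t^2}\int_t^1V\di\tau .
\end{equation}

\begin{lemma}\label{lem:concave}
The function $W$ is nonincreasing on $[0,1)$, and $U$ and $V$ are concave on $[0,1]$.
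\end{lemma}

\begin{proof}
Let $r(t):=tU'(t)/U(t)$ and $T(t):=t/\sqrt{1-t^2}$. Then $r(0^+)=1$ and $r(1^-)=0$. Differentiating \eqref{eq:ODE} we find
\begin{equation}\label{eq:Riccati}
\frac{t\,r'}{r}=1-r+\frac{T^p}{p-1}\big(p\,T^{2-p}-\Lambda_p\,r^{1-p}\big).
\end{equation}
We claim that $r\le1$. Otherwise let $(a,b)$ be a component of $\{r>1\}$, and note that $b<1$. If $a=0$, then \eqref{eq:Riccati} gives $r'<0$ near $0$, which is incompatible with $r(0^+)=1$. If $a>0$, then $r(a)=r(b)=1$ and $r'(a)\ge0\ge r'(b)$, so $pT(a)^{2-p}\ge\Lambda_p\ge pT(b)^{2-p}$. This is impossible, because $T$ is strictly increasing.

Thus $U(t)/t$ is nonincreasing, and so is $V(t)/t=(U(t)/t)^{p-1}t^{p-2}$. Since $W(t)$ is the mean of $V(\tau)/\tau$ on $[t,1]$ with respect to $\tau\di\tau$, it is nonincreasing as well. By \eqref{eq:ODE2}, $U$ is concave, and therefore so is $V=U^{p-1}$.
\end{proof}

In particular $t\le V(t)\le1$ on $[0,1]$. The number $A\in[0,1/2]$ measures how far $V$ is from being linear, and it controls the higher Legendre coefficients of $V$.

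\begin{lemma}\label{lem:coeff}
Let $h(t):=V(t)-3t\int_0^1\tau V(\tau)\di\tau$. Then $h_1=0$,
\[
\sum_{k\ge3\text{ odd}}(2k+1)h_k^2\le A^2,\qquad\text{and}\qquad h_k^2\le\frac{A^2}{11}\quad\text{for every odd }k\ge3 .
\]
\end{lemma}

\begin{proof}
For $\tau\in(0,1)$ let $Z_\tau(t):=2\min\{t/\tau,(1-t)/(1-\tau)\}$. This is a multiple of the Green function of $[0,1]$, and it has integral one. The function $V(t)-t$ is continuous, concave and zero at both endpoints. Hence
\[
V(t)-t=\int_{(0,1)}Z_\tau(t)\di\omega(\tau),\qquad t\in[0,1],
\]
for a nonnegative measure $\omega$ of mass $A$.

We have $\int_0^1Z_\tau^2=4/3$ and $\int_0^1tZ_\tau=(1+\tau)/3$. So the squared distance in $L^2(0,1)$ from $Z_\tau$ to the multiples of $t$ is $4/3-(1+\tau)^2/3\le1$. Since $h$ is the component of $V$ orthogonal to $t$, we have $h_1=0$, and Minkowski's inequality gives $\int_0^1h^2\le A^2$. By \eqref{eq:FH} this is the first inequality, and it implies the second for $k\ge5$.

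For $k=3$, write $P_3=Q''$ with $Q(t):=t(1-t^2)^2/8$. Two integrations by parts give
\[
\Big|\int_0^1Z_\tau P_3\di t\Big|=\frac{2Q(\tau)}{\tau(1-\tau)}=\frac{(1-\tau)(1+\tau)^2}4\le\frac8{27}.
\]
Thus $h_3^2\le(8/27)^2A^2\le A^2/11$.
\end{proof}

\begin{lemma}\label{lem:A}
If $4/3\le p<2$, then $qA^2\le3sI$.
\end{lemma}

\begin{proof}
Put $M:=\int_0^1V=A+1/2\in[1/2,1]$. By Jensen's inequality $I=\int_0^1V^q\ge M^q$, so it suffices to prove
\begin{equation}\label{eq:Theta}
\Theta:=\frac{(M-1/2)^2}{M^q}\le\frac{3s}{q}.
\end{equation}

\textbf{Case $4/3\le p\le3/2$.} As $q\le4$, the function $M\mapsto(M-1/2)^2M^{-q}$ is increasing on $[1/2,1]$, so $\Theta\le1/4$. The inequality $1/4\le3s/q$ is equivalent to $(2p-3)(3p-4)\le0$, which holds.
\medskip

\textbf{Case $3/2<p<2$.} Set
\[
\delta:=q-2\in(0,1),\qquad\ell:=\log(2M)\in[0,\log2],\qquad z:=(1+\delta)\ell .
\]
By Lemma \ref{lem:concave}, $W$ decreases from $2M$ to $1$. Thus $w:=(1+\delta)\log W$ is nonincreasing, with values in $[0,z]$. For $\theta\in[0,1]$ let $\pi_\theta$ be the probability density on $[0,1]$ proportional to $(1-t^2)^{\delta/2}e^{\theta w(t)}$, and let $m(\theta)$ be its mean. By \eqref{eq:ODE2} we have $\pi_1=U'$, so $m(1)=1-\int_0^1U$. Since $(1+t)^{\delta/2}$ is increasing, $m(0)$ is at least the mean of the density proportional to $(1-t)^{\delta/2}$. That is,
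\[
m(0)\ge\frac2{4+\delta}\ge\frac12-\frac\delta8 .
\]

Each $\pi_\theta$ is nonincreasing. It is therefore a mixture of uniform densities on intervals $[0,a]$, where the mean of $a$ is $2m(\theta)$. For $a\in(0,1]$ and $m\in[0,1]$,
\[
\frac1a\int_0^a(t-m)_+\di t=\frac{(a-m)_+^2}{2a}\le\frac a2(1-m)^2 .
\]
With $m=m(\theta)$ it follows that $\int(m-t)_+\pi_\theta=\int(t-m)_+\pi_\theta\le m(1-m)^2\le4/27$. Consequently
\[
m'(\theta)=\int_0^1\big(t-m(\theta)\big)\,w\,\pi_\theta\di t\ge-\frac{4z}{27},
\qquad\text{whence}\qquad
2\int_0^1U\di t\le1+\frac\delta4+\frac{8z}{27}.
\]
On the other hand $U=V^{1+\delta}$ on $[0,1]$, so Jensen's inequality gives $e^z=(2M)^{1+\delta}\le2^\delta\cdot2\int_0^1U$. Taking logarithms, we get $z\le\delta\log2+\delta/4+8z/27$, that is
\begin{equation}\label{eq:z}
z\le\frac{27}{19}\Big(\log2+\frac14\Big)\delta\le1.35\,\delta .
\end{equation}

The quotient $(2\cosh\ell-2)/\ell^2$ is increasing, and it is less than $1.041$ at $\ell=\log2$. The function $z^2e^{-z}$ is increasing on $[0,2]$. Hence \eqref{eq:z} yields
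\[
\Theta=(2\cosh\ell-2)\,2^\delta e^{-z}\le1.041\,\frac{2^\delta z^2e^{-z}}{(1+\delta)^2}\le1.9\,\frac{\delta^2e^{-0.65\delta}}{(1+\delta)^2}.
\]
Since $3s/q=3\delta/\big(2(1+\delta)(2+\delta)\big)$, we arrive at
\[
\frac{q\,\Theta}{3s}\le1.9\cdot\frac{2\delta(2+\delta)}{3(1+\delta)}\,e^{-0.65\delta}.
\]
The right hand side is increasing on $(0,1]$, because its logarithmic derivative is at least $5/(6\delta)-0.65$. Its value at $\delta=1$ is $1.9\,e^{-0.65}<1$. This proves \eqref{eq:Theta}.
\end{proof}

\subsection{Two elementary inequalities}

The first one bounds the cost of violating the constraint in \eqref{eq:def1}.

\begin{lemma}\label{lem:cost}
Let $4/3\le p<2$, let $\mu$ be a probability measure, and let $u$ be measurable with $|u|\le1$. Then
\[
\min_{c\in\R}\int|u-c|^p\di\mu\ge\int|u|^p\di\mu-\frac{199}{200}\cdot\frac{3q}5\Big(\int|u|^{p-2}u\di\mu\Big)^2 .
\]
\end{lemma}

\begin{proof}
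The minimum is attained at some $c\in[-1,1]$. Then $|u-\theta c|\le1+\theta$ for $\theta\in[0,1]$, and Taylor's formula with integral remainder gives
\[
|u-c|^p\ge|u|^p-pc\,|u|^{p-2}u+p(p-1)\beta_p\,c^2,\qquad\beta_p:=\int_0^1(1-\theta)(1+\theta)^{p-2}\di\theta .
\]
Integrating and minimizing the right hand side over $c\in\R$, we obtain the statement with the constant $q/(4\beta_p)$. Finally $\beta_p\ge\beta_{4/3}=\frac94\big(2^{4/3}-\frac73\big)>0.419$, so $1/(4\beta_p)<0.597=\frac{199}{200}\cdot\frac35$.
\end{proof}

The second one is a variant of Pinsker's inequality for test functions of small variance.

\begin{lemma}\label{lem:Pinsker}
Let $G$ be an odd measurable function on $\Sp$ with $|G|\le1$ and $\|G\|_2^2\le0.13$. Then every $f\ge0$ with $\int f\di\sigma=1$ satisfies
\[
\Big(\int_{\Sp}Gf\di\sigma\Big)^2\le\frac{20}9\Big(1-\int_{\Sp}f^{1/3}\di\sigma\Big).
\]
\end{lemma}

\begin{proof}
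Let $B:=\int Gf\di\sigma$ and $X:=\int f^{1/3}\di\sigma$. We may assume $B\in[0,1]$, and we have to show that
\[
X^3\le\varphi(B):=\big(1-\tfrac9{20}B^2\big)^3 .
\]
The function $S(u):=\frac12\big((1-u)^{-1/2}+(1+u)^{-1/2}\big)$ is a power series in $u^2$ with nonnegative coefficients. Hence
\begin{equation}\label{eq:S}
S(au)-1\le a^2\big(S(u)-1\big)\qquad\text{for }|a|\le1,\ 0\le u<1 .
\end{equation}
Since $G$ is odd, $\int(1-uG)^{-1/2}\di\sigma=\int S(uG)\di\sigma$. By H\"older's inequality and \eqref{eq:S}, for every $u\in[0,1)$,
\begin{equation}\label{eq:Holder}
X^3\le\int(1-uG)f\di\sigma\,\Big(\int(1-uG)^{-1/2}\di\sigma\Big)^2\le(1-uB)\Big(1+0.13\big(S(u)-1\big)\Big)^2 .
\end{equation}
We will use the bounds $S(0.5)<1.125$, $S(0.8)<1.5$ and $S(0.9)<1.95$. Note also that $\varphi$ is concave on $[0,2/3]$ and convex on $[2/3,1]$.
\medskip

\textbf{Case $0\le B\le1/4$.} Take $u=2B$. By \eqref{eq:S}, $S(u)-1\le u^2/2$. Then \eqref{eq:Holder} gives
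\[
X^3\le(1-2B^2)(1+0.26B^2)^2\le1-1.48B^2\le1-1.35B^2\le\varphi(B).
\]

\textbf{Case $1/4\le B\le1/2$.} The choice $u=0.8$ gives $X^3\le1.135\,(1-0.8B)$. At the two endpoints this affine function equals $0.908$ and $0.681$, while $\varphi(1/4)>0.917$ and $\varphi(1/2)>0.699$. We conclude by concavity.
\medskip

\textbf{Case $1/2\le B\le1$.} The choice $u=0.9$ gives $X^3\le1.27\,(1-0.9B)$. The tangent line of $\varphi$ at $2/3$ is $1.28\,(1-0.9B)$, so by convexity $1.27\,(1-0.9B)\le\varphi(B)$ on $[2/3,1]$. The same inequality holds at $B=1/2$, where its left hand side is $0.6985$. By concavity it holds on $[1/2,2/3]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For a centered density $f$, the error in the constraint of \eqref{eq:def1} for the function $U_e$ is
\[
b(e):=\int_{\Sp}V(x\cdot e)\,f(x)\di\sigma(x).
\]
The next estimate is the core of the argument.

\begin{proposition}\label{prop:b}
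Every centered density $f$ satisfies
\[
\|b\|_2^2\le\frac53\,A^2\Big(1-\int_{\Sp}f^{1/3}\di\sigma\Big).
\]
\end{proposition}

\begin{proof}
The right hand side is nonnegative by Jensen's inequality, so we may assume $b\not\equiv0$. Let $h$ be as in Lemma \ref{lem:coeff}, and let $H$ be the associated operator. Since $f$ is centered and $V-h$ is linear, $b=Hf$. In particular $A>0$.
\medskip

\textbf{Step 1.} Put $F:=Hb/\|b\|_2$. This function is continuous, odd and orthogonal to the linear functions. By self-adjointness and Lemma \ref{lem:coeff},
\begin{equation}\label{eq:F}
\int_{\Sp}Ff\di\sigma=\|b\|_2,\qquad\|F\|_2^2\le\frac{A^2}{11}.
\end{equation}

\textbf{Step 2.} We use the centering a second time, to lower the supremum of $F$. Let $\nu$ be any probability measure on $\Sp$, with barycenter $y_\nu:=\int x\di\nu$. By \eqref{eq:FH} and Lemmas \ref{lem:Leg} and \ref{lem:coeff},
\[
\|H\nu\|_2^2\le A^2\,\frac{3+|y_\nu|^2}4 .
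\]
Set $a:=\sqrt3/2$. The convex function $t\mapsto\frac12\sqrt{3+t^2}$ lies below its chord on $[0,1]$, so
\[
\int F\di\nu\le\|H\nu\|_2\le aA+(1-a)A\,|y_\nu| .
\]
In other words,
\[
\max_\nu\ \min_{v\in\R^3,\ |v|\le(1-a)A}\ \int\big(F(x)-v\cdot x\big)\di\nu(x)\le aA .
\]
The integral is continuous and affine in each of the variables $\nu$ and $v$, which range over compact convex sets (for measures we use the weak topology). By the minimax theorem there is $v$ with $|v|\le(1-a)A$ such that $F(x)-v\cdot x\le aA$ for all $x\in\Sp$.
\medskip

\textbf{Step 3.} Let $G(x):=\big(F(x)-v\cdot x\big)/(aA)$. Then $G\le1$, and since $G$ is odd, $|G|\le1$. By \eqref{eq:F}, orthogonality and \eqref{eq:centered},
\[
\|G\|_2^2\le\frac43\Big(\frac1{11}+\frac{(1-a)^2}3\Big)<0.13,\qquad\int_{\Sp}Gf\di\sigma=\frac{\|b\|_2}{aA}.
\]
Lemma \ref{lem:Pinsker} gives the claim, because $\frac{20}9a^2=\frac53$.
\end{proof}

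For a centered density $f$ we now set
\[
D_f(e):=\min_{c\in\R}\int_{\Sp}|U_e-c|^pf\di\sigma,\qquad\eta(f):=1-\int_{\Sp}f^s\di\sigma .
\]
By Jensen's inequality $0\le\eta(f)<1$, and $\eta(f)=0$ only if $f=1$ almost everywhere.

\begin{proposition}\label{prop:D}
Let $4/3\le p<2$. Then every centered density $f$ satisfies
\[
\int_{\Sp}D_f\di\sigma\ge I\Big(1-\frac{199}{200}\,\eta(f)\Big).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cost} with $u=U_e$ and $\mu=f\sigma$, and integrate in $e$. By \eqref{eq:avg},
\[
\int_{\Sp}D_f\di\sigma\ge I-\frac{199}{200}\cdot\frac{3q}5\,\|b\|_2^2 .
\]
Proposition \ref{prop:b} and Lemma \ref{lem:A} give
\[
\frac{3q}5\,\|b\|_2^2\le qA^2\int_{\Sp}\big(1-f^{1/3}\big)\di\sigma\le I\int_{\Sp}3s\big(1-f^{1/3}\big)\di\sigma .
\]
Since $3s\le1$, we have $3s(1-y)\le1-y^{3s}$ for all $y\ge0$. Taking $y=f^{1/3}$, we see that the last integral is at most $\eta(f)$.
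\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=2$ the statement is Hersch's theorem, so let $4/3\le p<2$. By scaling, uniformization and Lemma \ref{lem:Hersch}, we may assume that $g=fg_0$ for a smooth positive centered density $f$. Then $\mathrm dv_g=4\pi f\di\sigma$ and $|\nabla u|_g=f^{-1/2}|\nabla u|_{g_0}$. Hence \eqref{eq:def2}, applied to $U_e$, reads
\[
\lambda_{1,p}(g)\,D_f(e)\le\int_{\Sp}|\nabla U_e|_{g_0}^p\,f^s\di\sigma .
\]
Integrating in $e$ and using \eqref{eq:avg}, we obtain
\begin{equation}\label{eq:averaged}
\lambda_{1,p}(g)\int_{\Sp}D_f\di\sigma\le\Lambda_pI\,\big(1-\eta(f)\big).
\end{equation}
Together with Proposition \ref{prop:D}, this gives
\begin{equation}\label{eq:quant}
\lambda_{1,p}(g)\le\Lambda_p\,\frac{1-\eta(f)}{1-\frac{199}{200}\eta(f)}\le\Lambda_p\Big(1-\frac{\eta(f)}{200}\Big).
\end{equation}
This proves \eqref{eq:main}. If equality holds, then $\eta(f)=0$ and so $g=g_0$. Conversely, a metric of constant curvature on $\Sp$ is isometric to a multiple of $g_0$, and it gives equality.
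\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:YY}]
For the complex structure induced by $g$ there is a nonconstant holomorphic map $\phi:\Sigma\to\Sp$ of degree $d\le\lfloor(\gamma+3)/2\rfloor$ (see \cite[Chapter 2]{GH}). The case $p=2$ follows from \cite{YY}, so let $p<2$.

Normalize $\Area(g)=4\pi d$ and write $\phi^*g_0=Jg$. The image under $\phi$ of the probability measure $\mathrm dv_g/(4\pi d)$ is $f\sigma$, where
\[
f(x)=\frac1d\sum_{\phi(y)=x}J(y)^{-1}
\]
away from the finitely many branch values. By Lemma \ref{lem:Hersch} we may assume that $f$ is centered. We apply \eqref{eq:def2} to $U_e\circ\phi$ and integrate in $e$. By \eqref{eq:avg} and the concavity of $t\mapsto t^s$,
\[
\lambda_{1,p}(g)\int_{\Sp}D_f\di\sigma\le\frac{\Lambda_pI}{4\pi d}\int_\Sigma J^{p/2}\di v_g=\Lambda_pI\int_{\Sp}\frac1d\sum_{\phi(y)=x}J(y)^{-s}\di\sigma(x)\le\Lambda_pI\int_{\Sp}f^s\di\sigma .
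\]
This is \eqref{eq:averaged}, and $\lambda_{1,p}(g)\le\Lambda_p$ follows as above.
\end{proof}

\section{On the stability of the inequality}

The quantity $\eta(f)$ in \eqref{eq:quant} controls the conformal factor in a strong norm.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $2s\le1$, we have $1-f^s\ge2s(1-\sqrt f)$. As $\int f\di\sigma=1$, it follows that
\[
\eta(f)\ge2s\int_{\Sp}\big(1-\sqrt f\big)\di\sigma=\frac{2-p}2\int_{\Sp}\big(\sqrt f-1\big)^2\di\sigma .
\]
Inserting this in \eqref{eq:quant} gives \eqref{eq:stab}.
\end{proof}

\subsection{Examples}

The first example shows that the order of the remainder in \eqref{eq:stab} cannot be improved. The second one concerns the exponents not covered by Theorem \ref{thm:main}.

\begin{example}\label{ex:osc}
\textbf{Oscillating conformal factors.}

Fix $\varepsilon\in(0,1)$ and let $f_j(x):=1+\varepsilon\cos(\pi jx_3)$ for integers $j\ge1$. These are smooth positive centered densities. Put $\alpha:=s(q-1)=(q-2)/2$. As $j\to\infty$ we have, weakly$^*$ in $L^\infty(\sigma)$,
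\[
f_j\rightharpoonup1,\qquad f_j^{-\alpha}\rightharpoonup c_\varepsilon:=\frac1{2\pi}\int_0^{2\pi}(1+\varepsilon\cos\theta)^{-\alpha}\di\theta=1+\frac{\alpha(\alpha+1)}4\varepsilon^2+O(\varepsilon^4).
\]
Let $u_j$ be a first eigenfunction of $f_jg_0$ with $\int|u_j|^pf_j\di\sigma=1$. A subsequence converges weakly in $W^{1,p}$ and strongly in $L^p$ to some $u$ with $\int|u|^p\di\sigma=1$ and $\int|u|^{p-2}u\di\sigma=0$. With $Y:=|\nabla u|^{p-2}\nabla u$, H\"older's inequality gives, along this subsequence,
\[
\lambda_{1,p}(f_jg_0)=\int|\nabla u_j|^pf_j^s\di\sigma\ge\frac{\big|\int Y\cdot\nabla u_j\di\sigma\big|^p}{\big(\int|Y|^qf_j^{-\alpha}\di\sigma\big)^{p-1}}\longrightarrow c_\varepsilon^{1-p}\int|\nabla u|^p\di\sigma\ge c_\varepsilon^{1-p}\Lambda_p .
\]
Now $1-c_\varepsilon^{1-p}=sq\,\varepsilon^2/8+O(\varepsilon^4)$, while $\|\sqrt{f_j}-1\|_2^2\to\varepsilon^2/8+O(\varepsilon^4)$. For $p\ge4/3$ we have $sq\le2(2-p)$. Taking $\varepsilon$ small and then $j$ large, we see that the coefficient $(2-p)/400$ in \eqref{eq:stab} cannot be replaced by any number larger than $2(2-p)$. For the same reason, $\|\sqrt f-1\|_2^2$ cannot be replaced by a lower power of this norm.
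\end{example}

\begin{example}
\textbf{Centrally symmetric conformal factors.}

If $f(-x)=f(x)$, then the minimum defining $D_f(e)$ is attained at $c=0$, and $\int D_f\di\sigma=I$. Inequality \eqref{eq:averaged} holds for every $1<p<2$, so it gives $\lambda_{1,p}(fg_0)\le\Lambda_p(1-\eta(f))$. For these metrics the conclusion of Theorem \ref{thm:main} is therefore valid for all $1<p\le2$.
\end{example}

\begin{remark}
We have no reason to think that $4/3$ is a true threshold for \eqref{eq:main}. However, the quadratic cost in Lemma \ref{lem:cost} has a coefficient of order $1/(p-1)$, so sharpening the numerical constants above would not be enough to reach $p=1$.
\end{remark}

\end{document}
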